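\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\usetikzlibrary{arrows.meta}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bS}{\mathbf{S}}\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bV}{\mathbf{V}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bz}{\mathbf{z}}\newcommand{\bs}{\mathbf{s}}\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bbP}{\mathbb{P}}\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\eps}{\varepsilon}\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
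\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Covariate adjustment at the cost of the smallest valid adjustment set,\\ without knowing the causal graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sample complexity of covariate adjustment is exponential in the number of discrete covariates adjusted for. A small subset of the $d$ available covariates often suffices, but which one depends on an unknown causal graph, and the existing PAC guarantee for searching for it needs at least $2^{d/2}$ samples. Our first main result is that knowledge of the graph is worth only logarithmic factors when every covariate is a pre-treatment cause of the treatment or of the outcome. If some backdoor set has $K$ joint values, then $\wt O\big(K/(\alpha\eps)+\log(d/\delta)/(\alpha\eps^2)\big)$ samples give accuracy $\eps$ with probability $1-\delta$, where $\alpha$ is the overlap. The dependence on $K$ and $\eps$ is optimal up to logarithms even for an analyst who is told the set. We allow latent variables, assume no faithfulness, and do not need either the propensity score or the outcome regression to be learnable. Our second main result is an oracle inequality that holds for every distribution with overlap. The third gives uniformly valid root-$n$ confidence intervals with far more covariates than samples. Finally, we show that a single covariate that is not a cause can raise the sample complexity to $\Omega(2^{d/2})$, even when a backdoor set of size at most one exists. The upper bounds come from an online forecaster that exploits a conditional independence without testing it and without learning which one holds.
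\end{abstract}

\section{Introduction}

Let $\bbP$ be an \emph{unknown} joint distribution of a treatment $X$, an outcome $Y$ and a set $\bZ$ of $d$ covariates, all with finite alphabets. Fix values $x$ and $y$. For $\bS\subseteq\bZ$ with alphabet $\Sigma_\bS$, the adjustment formula is
\[
T_\bS=\sum\nolimits_{\bs\in\Sigma_\bS}\bbP(y\mid x,\bs)\,\bbP(\bs).
\]
The set $\bS$ is a \emph{valid adjustment set} if $T_\bS$ equals the interventional probability $\bbP_x(y)$. Following Choo, Squires, Bhattacharyya and Sontag \cite{choo}, we take $\bZ$ to be valid, so our target is $T:=T_\bZ$. Throughout, we assume \emph{overlap}: $\bbP(x\mid\bz)\ge\alpha$ whenever $\bbP(\bz)>0$.

\medskip\noindent
\textbf{The PAC adjustment problem.} Given (1) an accuracy $\eps$, (2) a failure probability $\delta$, (3) the overlap bound $\alpha>0$, and (4) i.i.d.\ samples from $\bbP$, output $\wh T$ with $\Pr(|\wh T-T|\le\eps)\ge1-\delta$.
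\medskip

Suppose first that we are told a valid set with $K$ joint values. Zeng, Balakrishnan, Han and Kennedy \cite{zeng} show that, for constant $\delta$,
\begin{equation}\label{eq:oracle}
O\Big(\frac{K}{\alpha\eps}+\frac1{\alpha\eps^2}\Big)
\end{equation}
samples suffice. For fixed $\alpha$, they show that this is optimal up to a logarithm. Using $\bZ$ itself gives $K\ge2^d$, so a small valid subset is very valuable. To read one off, however, one needs the causal graph.

Choo et al.\ \cite{choo} proposed to search for a small set with conditional independence tests. Their guarantee needs no faithfulness assumption. But the tests involve all of $\bZ$, and the search costs about $\sqrt{|\Sigma_\bZ|}/(\alpha\eps)^2$ samples however small the resulting set is. This leaves a basic question: \emph{can one attain \eqref{eq:oracle} for the smallest valid set without being told which set it is?}

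\begin{figure}[htb]
\centering
\begin{tikzpicture}[v/.style={draw,thick,circle,minimum size=24pt,inner sep=0pt},e/.style={thick,-Stealth}]
\node[v] (s) at (0,2.5) {$S$};
\node[v] (l1) at (-3.4,1.3) {$L_1$};\node at (-2.4,1.3) {$\cdots$};\node[v] (l2) at (-1.4,1.3) {$L_m$};
\node[v] (r1) at (1.4,1.3) {$R_1$};\node at (2.4,1.3) {$\cdots$};\node[v] (r2) at (3.4,1.3) {$R_m$};
\node[v] (x) at (-2.4,0) {$X$};\node[v] (y) at (2.4,0) {$Y$};
\foreach \p/\q in {s/l1,s/l2,s/r1,s/r2,l1/x,l2/x,r1/y,r2/y,x/y}{\draw[e] (\p)--(\q);}
\end{tikzpicture}
\caption{The set $\{S\}$ is valid, but the propensity score and the outcome regression are arbitrary functions of $m=(d-1)/2$ covariates each. The analyst does not know which covariate plays which role.}
\label{fig:main}
\end{figure}

If $X$ or $Y$ depends on only a few covariates, the corresponding regression can be learned and then used for adjustment. Figure~\ref{fig:main} shows why the general question is harder. One covariate removes all confounding, yet neither regression can be learned from a subexponential number of samples. We answer the question positively for every set that remains valid when further covariates are added. Under the standard \emph{disjunctive cause criterion} for choosing $\bZ$ \cite{vws}, every backdoor set has this property. We also show that the answer is negative without such a restriction.

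\subsection{Our main results}

As in \cite{choo}, we measure the failure of a conditional independence by
\[
\Delta_{\bU\ind\bV\mid\bW}=\sum\nolimits_{\mathbf u,\mathbf v,\mathbf w}\bbP(\mathbf v,\mathbf w)\,\big|\bbP(\mathbf u\mid\mathbf v,\mathbf w)-\bbP(\mathbf u\mid\mathbf w)\big|.
\]

\begin{definition}[(Approximate) separator]
A \emph{split} is an ordered partition $H=(\bL,\bS,\bR)$ of $\bZ$ into three possibly empty parts. Its \emph{middle} is $\bS$ and its \emph{defect} is
\[
\Delta(H)=\Delta_{X\ind\bR\mid\bL,\bS}+\Delta_{Y\ind\bL\mid X,\bS,\bR}+\Delta_{\bL\ind\bR\mid X,\bS}.
\]
A set is a \emph{$\gamma$-separator} if it is the middle of a split with defect at most $\gamma$.
\end{definition}

The case $\bL=\varnothing$ gives the approximate Markov blankets of $X$ studied in \cite{choo}, and $\bR=\varnothing$ gives those of $Y$. In Figure~\ref{fig:main}, $\{S\}$ is a $0$-separator of neither kind. Below, $C$ denotes an absolute constant, $\wt O$ hides powers of the logarithm of its argument, and $\eps,\delta\in(0,1/2)$.

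\begin{theorem}[Adjustment with an unknown separator]\label{thm:main}
Suppose we are given (1) $\eps$, (2) $\delta$, (3) $\alpha$, (4) an integer $K\ge2$, and (5) sample access to $\bbP$. Suppose that some $\gamma$-separator $\bS^*$ has $|\Sigma_{\bS^*}|\le K$. There is an algorithm that uses
\[
n=\wt O\Big(\frac{K}{\alpha\eps}+\frac{\log(d/\delta)}{\alpha\eps^2}\Big)
\]
samples and outputs an estimate $\wh T$ and a set $\wh\bS$ with $|\Sigma_{\wh\bS}|\le K$ such that, with probability at least $1-\delta$,
\[
\max\big\{|\wh T-T|,\ |T_{\wh\bS}-T|\big\}\le\eps+C\gamma/\alpha .
\]
It performs $(d+1)^{2k}\,\mathrm{poly}(K,n)$ arithmetic operations, where $k=\lfloor\log_2K\rfloor$.
\end{theorem}

Theorem~\ref{thm:main} does not refer to a graph. To interpret it, let $\bbP$ arise from a causal DAG $\cG$, possibly with latent variables, in which no covariate is a descendant of $X$. Call a backdoor set $\bS\subseteq\bZ$ \emph{stable} if every $\bS'$ with $\bS\subseteq\bS'\subseteq\bZ$ is also a backdoor set. Call a covariate a \emph{cause} if it is an ancestor of $X$ or of $Y$.

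\begin{lemma}[Stable sets are separators]\label{lem:graph}
Every stable backdoor set is a $0$-separator. If all covariates are causes, then every backdoor set is stable.
\end{lemma}

\begin{corollary}[Adapting to the smallest backdoor set]\label{cor:main}
Suppose that all covariates are causes and that some backdoor set has at most $K$ joint values. Then $\wt O\big(K/(\alpha\eps)+\log(d/\delta)/(\alpha\eps^2)\big)$ samples suffice to estimate $\bbP_x(y)$ to within $\eps$ with probability $1-\delta$, with no other knowledge of $\cG$.
\end{corollary}

This matches \eqref{eq:oracle} in $K$, $\alpha$ and $\eps$ up to logarithms, and it replaces the factor $\sqrt{|\Sigma_\bZ|}\ge2^{d/2}$ of \cite{choo} by $\log d$. For fixed $\alpha<1/2$ and $K\lesssim n\log n$, every estimator has worst-case mean squared error $\Omega\big((K/(n\log n))^2+1/n\big)$ even when the set is known \cite[Theorem 2]{zeng}. So the dependence on $K$ and $\eps$ is optimal up to logarithms.\footnote{The median of $O(\log(1/\eps))$ runs of a PAC estimator with $\delta=1/3$, clipped to $[0,1]$, has mean squared error $O(\eps^2)$.}

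Our second result needs no promise about $\bP$ beyond overlap. One estimator attains the best tradeoff between misspecification error and estimation error over all $3^d$ splits.

\begin{theorem}[Oracle inequality]\label{thm:oracle}
There is an estimator that takes only $\alpha$ and $2n$ samples, $n\ge3$, such that for every $\bbP$ and $\delta$, with probability at least $1-\delta$,
\[
|\wh T-T|\le \frac C\alpha\min_{H=(\bL,\bS,\bR)}\Big\{\Delta(H)+\frac{\big(|\Sigma_\bS|+d+\log(n/\delta)\big)\log^3n}{n}\Big\}+C\sqrt{\frac{\log(1/\delta)}{\alpha n}} .
\]
\end{theorem}

Here the cost of the search appears only in the term of order $1/n$. This suggests that the search need not invalidate ordinary confidence intervals. Our third result confirms this, even when $d$ is exponential in a power of $n$.

\begin{theorem}[Uniformly valid inference]\label{thm:clt}
Fix $\alpha,c>0$. Let $\mathcal P_n$ consist of the distributions with $d_n$ covariates that have overlap $\alpha$, satisfy $\bbP(y\mid x,\bz)(1-\bbP(y\mid x,\bz))\ge c$, and have a $\gamma_n$-separator with at most $K_n$ joint values. Suppose that
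\[
\gamma_n=o(n^{-1/2}),\qquad K_n\log^3n=o(n^{1/2}),\qquad \log(d_n+1)\log^4n=o(n^{1/4}).
\]
There is an algorithm that takes $\alpha$, $K_n$ and $3n$ samples, and outputs $\wh T$ and $\wh\sigma\le1/\alpha$ such that $\sqrt n(\wh T-T)/\wh\sigma$ converges in distribution to $N(0,1)$, uniformly over $\mathcal P_n$.
\end{theorem}

By the lower bound above, the condition on $K_n$ is necessary for root-$n$ estimation up to logarithms. Our last result shows that the assumption on causes in Corollary~\ref{cor:main} cannot be dropped for even one covariate.

\begin{theorem}[Hardness with one non-cause]\label{thm:lower}
Let all variables be binary, $d\ge2$ and $\alpha=1/4$. Consider the causal models in which $\bZ$ is a backdoor set, some backdoor set has size at most one, and at most one covariate is not a cause. Estimating $\bbP_x(y)$ to within $1/25$ with probability $2/3$ in all these models requires at least $\sqrt{|\Sigma_\bZ|/6}$ samples. If latent variables are forbidden and $d$ is odd, it still requires at least $2^{(d-1)/4}/\sqrt6$ samples.
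\end{theorem}

Thus a cost of order $\sqrt{|\Sigma_\bZ|}$, as in \cite{choo}, is unavoidable if one is promised only that a small backdoor set exists.

\subsection{Overview of technical results}

If $\bS^*$ is stable, then $T_{\bS^*\cup\bS'}=T$ for every $\bS'$. Now suppose that $T_{\bS\cup\bS'}$ hardly varies as $\bS'$ ranges over small sets. Taking $\bS'=\bS^*$ shows that $T_\bS\approx T$. This observation already removes the exponential dependence on $d$. But a union can have $K^2$ joint values, so estimating each $T_{\bS\cup\bS'}$ directly squares the dependence on $K$. The main work is to avoid this loss.

We build a single score that is nearly unbiased whichever of many candidate splits is the right one. Let $f$ be a predictor of the inverse propensity score, which may use all the covariates. Given a split $(\bL,\bS,\bR)$, replace the $\bR$-coordinates of the input to $f$ by those of one fresh sample with the same value of $\bS$. The new predictor ignores $\bR$. If the split has no defect, it also has the same expected squared error as $f$. By strict convexity, either the two predictors are close or their midpoint improves on $f$.

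So a predictor that cannot be improved in this way nearly ignores $\bR$, however inaccurate it is. In the same way, an unimprovable outcome predictor nearly ignores $\bL$. The two prediction errors are then nearly independent given $\bS$. If they are also centered given $\bS$, then their product has mean close to zero. Up to scaling, that mean is the bias of the doubly robust score.

Being unimprovable is a property of observable losses, and it can be enforced for right and wrong splits alike. We enforce it with an online forecaster that plays against a list of \emph{auditors}, $O(\log n)$ per split. Our main technical result is the following.

\begin{proposition}[Bias of the averaged score]\label{prop:core}
Run the algorithm \textnormal{\textsc{Forecast}} of Section~\ref{sec:score} on $n\ge3$ samples with $N$ auditors, among them the scale auditor, and let $\bar\phi$ be its output. Put $\Lambda=\log(C_0Nn/\delta)$ for a large absolute constant $C_0$. Fix a split $H=(\bL,\bS,\bR)$ whose auditors are on the list. With probability at least $1-\delta$,
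\[
|\bbP\bar\phi-T|\le\frac C\alpha\Big(\Delta(H)+\frac{(|\Sigma_\bS|+\Lambda)\log^3n}{n}\Big)
\qquad\text{and}\qquad
\bbP\bar\phi^2\le C\Big(\frac1\alpha+\frac{\Lambda}{\alpha^2n}\Big).
\]
\end{proposition}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:score} constructs the score and proves Proposition~\ref{prop:core}. Section~\ref{sec:adjust} derives the main theorems, and Section~\ref{sec:conclusion} lists open problems. Related work is in Appendix~\ref{app:related}, the proof of Lemma~\ref{lem:graph} is in Appendix~\ref{app:additional}, and every proof that is only sketched in the main text is given in full in Appendix~\ref{app:deferred}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} Every covariate has at least two values. For a function $\phi$ of one sample, $\bbP\phi$ is its mean on a fresh sample. We write $|\cdot|$ for the Euclidean norm on $\mathbb R^2$. Samples are indexed by a time $t$, and $\cF_t$ is generated by the first $t$ of them. We write $\bbE_{t-1}$ for expectation given $\cF_{t-1}$, and call a sequence $(h_t)$ \emph{predictable} if $h_t$ is determined by $\cF_{t-1}$. The constant $C$ may change from line to line.

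\smallskip\noindent
\textbf{A short note on graphs.} Let $\cG_{\underline X}$ be $\cG$ with the edges leaving $X$ deleted. Since $\bZ$ contains no descendant of $X$, a set $\bS\subseteq\bZ$ is a \emph{backdoor set} exactly when it d-separates $X$ from $Y$ in $\cG_{\underline X}$. Backdoor sets are valid \cite{pearl95}. We assume that the joint law of the observed and latent variables factorizes according to $\cG$, but not that it is faithful to $\cG$.

\subsection{Doubly robust scores}

Let $A=\mathbf 1\{X=x\}$, $B=\mathbf 1\{X=x,Y=y\}$ and $\pi(\bz)=\bbP(x\mid\bz)$. The two unknown regressions are
\[
u^*=(a,b),\qquad a(\bz)=\alpha/\pi(\bz)\in[\alpha,1],\qquad b(\bz)=\bbP(y\mid x,\bz)\in[0,1].
\]
Let $\nu(\bz)=\bbP(x,\bz)$, a measure of mass at most one, and let $\ip{\cdot}{\cdot}_\nu$ and $\|\cdot\|_\nu$ be the inner product and norm of $L^2(\nu)$. For sequences of scalar or $\mathbb R^2$-valued functions we drop the subscript and sum over time:
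\[
\ip{h}{h'}=\sum\nolimits_{t=1}^n\ip{h_t}{h'_t}_\nu,\qquad\|h\|^2=\ip hh .
\]
A fixed function is treated as a constant sequence.

For $u=(f,g):\Sigma_\bZ\to[0,1]^2$, the doubly robust score \cite{rrz} is
\[
\phi_u=g(\bZ)+\alpha^{-1}f(\bZ)\big(B-Ag(\bZ)\big)\in[-1/\alpha,1/\alpha].
\]
It satisfies
\begin{equation}\label{eq:dr}
\bbP\phi_u-T=-\frac{\ip{a-f}{b-g}_\nu}{\alpha},\qquad
\bbP\phi_u^2\le2+\frac{2\|f\|_\nu^2}{\alpha^2},\qquad
\bbP(\phi_u-\phi_{u'})^2\le\frac{4\|u-u'\|_\nu^2}{\alpha^2}.
\end{equation}
The first claim follows by conditioning on $\bZ$, and the second from $|B-Ag|\le A$. For the third, write $\phi_u-\phi_{u'}=(g-g')(1-Af/\alpha)+\alpha^{-1}(f-f')(B-Ag')$ and use $\bbE[(1-Af/\alpha)^2\mid\bZ]\le1+\pi/\alpha^2\le2\pi/\alpha^2$.

Define the \emph{label} $\ell=(\alpha,B)$ and the \emph{residual} $\rho=\ell-Au(\bZ)\in[-1,1]^2$. Then
\begin{equation}\label{eq:resid}
\bbE[\rho\mid\bZ]=\pi(\bZ)\,(u^*-u)(\bZ),\qquad\bbE[|\rho|^2\mid\bZ]\le2\pi(\bZ)+\alpha^2\le3\pi(\bZ).
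\end{equation}

\subsection{Concentration bounds}

\begin{lemma}[Martingale concentration; cf.\ \cite{freedman}]\label{lem:conc}
Let $\xi_1,\dots,\xi_n$ be adapted to a filtration, with $|\xi_t|\le c$. Fix $\Lambda>0$ and $0<\theta\le1/c$. Each of the following holds with probability at least $1-2e^{-\Lambda}$.
\begin{enumerate}
\item[(a)] $\big|\sum_t(\xi_t-\bbE_{t-1}\xi_t)\big|\le\theta\sum_t\bbE_{t-1}\xi_t^2+\Lambda/\theta$.
\item[(b)] If $\xi_t\ge0$, then each of $\sum_t\xi_t$ and $\sum_t\bbE_{t-1}\xi_t$ is at most twice the other plus $4c\Lambda$.
\item[(c)] If the $\xi_t$ are i.i.d., then $|\frac1n\sum_t\xi_t-\bbE\xi_1|\le2\sqrt{\Lambda\,\bbE\xi_1^2/n}+2c\Lambda/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $e^v\le1+v+v^2$ on $[-1,1]$, the partial products of $\exp(\pm\theta(\xi_t-\bbE_{t-1}\xi_t)-\theta^2\bbE_{t-1}\xi_t^2)$ are supermartingales. Markov's inequality gives (a). Take $\theta=1/(2c)$ for (b), and optimize $\theta$ for (c).
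\end{proof}

\section{A score with small bias for many splits at once}\label{sec:score}

In this section $\Lambda=\log(C_0Nn/\delta)$. The analysis discards $O(N+n)$ events, each of probability at most $2e^{-\Lambda}$. For large $C_0$ their union has probability at most $\delta$. We call its complement the \emph{good event}.

\subsection{Forecasting against auditors}

An \emph{auditor} consists of a symmetric $2\times2$ matrix $M$ and predictable functions $c_t:\Sigma_\bZ\to\mathbb R^2$ such that $c_t(\bz)-Mw\in[-1,1]^2$ for all $w\in[0,1]^2$. Against forecasts $u_t$, its \emph{direction} is $h_t=c_t-Mu_t$. We refer to an auditor by its direction. The auditor bets that moving $u_t$ along $h_t$ would improve it. The following instance of defensive forecasting \cite{vts} prevents every auditor from winning much.

\medskip\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm \textsc{Forecast}.} \emph{Input:} $n$ samples and auditors $(M_j,c^j)$, $j=1,\dots,N$.

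Set $W^j_0=1$ for all $j$. For $t=1,\dots,n$:
\begin{enumerate}
\item For every $\bz\in\Sigma_\bZ$, let $u_t(\bz)=(f_t(\bz),g_t(\bz))$ maximize $\sum_jW^j_{t-1}\big(c^j_t(\bz)\cdot w-\frac12w\cdot M_jw\big)$ over $w\in[0,1]^2$, breaking ties lexicographically.
\item Read sample $t$. Set $\rho_t=\ell_t-A_tu_t(\bZ_t)$ and $W^j_t=W^j_{t-1}\big(1+\frac1{30}h^j_t(\bZ_t)\cdot\rho_t\big)$.
\end{enumerate}
\emph{Output:} the function $\bar\phi=\frac1n\sum_t\phi_{u_t}$.}}
\medskip

\begin{lemma}[No auditor wins]\label{lem:audit}
On the good event, every auditor $h$ satisfies $\ip{h}{u^*-u}\le\frac14\|h\|^2+90\Lambda$.
\end{lemma}
\begin{proof}
The gradient of the objective in step 1 at $u_t(\bz)$ is $\sum_jW^j_{t-1}h^j_t(\bz)$. By first-order optimality, its inner product with $u^*(\bz)-u_t(\bz)$ is nonpositive. This does not require concavity. By \eqref{eq:resid}, $\sum_jW^j_t$ is therefore a nonnegative supermartingale started at $N$. So, with probability at least $1-e^{-\Lambda}$, we have $\log W^j_n\le\log N+\Lambda\le2\Lambda$ for all $j$.

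Fix an auditor. Put $\chi_t=h_t(\bZ_t)\cdot\rho_t/30$ and $\xi_t=\chi_t-\chi_t^2$. As $|\chi_t|\le1/15$, we have $\xi_t\le\log(1+\chi_t)$ and $\xi_t^2\le\frac43\chi_t^2$. Hence $\sum_t\xi_t\le2\Lambda$. By \eqref{eq:resid}, $\bbE_{t-1}\chi_t=\ip{h_t}{u^*-u_t}_\nu/30$ and $\bbE_{t-1}\chi_t^2\le3\|h_t\|_\nu^2/900$. Lemma~\ref{lem:conc}(a) with $\theta=1$ gives $\ip h{u^*-u}/30\le7\|h\|^2/900+3\Lambda$.
\end{proof}

We record two consequences. First, for predictable $v_t:\Sigma_\bZ\to[0,1]^2$, the \emph{comparison auditor} of $v$ is $h=v-u$. If it is on the list, then expanding $\|(u^*-u)-(v-u)\|^2$ and applying Lemma~\ref{lem:audit} gives
\begin{equation}\label{eq:pyth}
\|v-u\|^2\le2\big(\|u^*-v\|^2-\|u^*-u\|^2\big)+360\Lambda .
\end{equation}
Second, the \emph{scale auditor} is $h=(\alpha-f,0)$. Let $\bar f=\frac1n\sum_tf_t$. We have $\nu(\bz)a(\bz)=\alpha\bbP(\bz)$, $a\ge\alpha$ and $(\alpha-f)^2\le\alpha^2+f^2$. So Lemma~\ref{lem:audit} gives
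\begin{equation}\label{eq:scale}
\tfrac34\big(n\alpha^2+\|f\|^2\big)\le\ip{\alpha+a}{f}+90\Lambda\le2\alpha n\,\bbP\bar f+90\Lambda .
\end{equation}

\subsection{The auditors of a split}

Fix $H=(\bL,\bS,\bR)$. In the rest of this section, $K=|\Sigma_\bS|$ and $\Delta=\Delta(H)$. A \emph{stratum} is the set of $\bz$ with a given value $\bs$. Let $\nu_\bs$ be the law of $\bZ$ given $\bS=\bs$ and $A=1$, with expectation $\bbE_\bs$ and $L^2$ norm $\|\cdot\|_\bs$. Let $\Pi h$ be the function equal to $\bbE_\bs h$ on stratum $\bs$. Then $\Pi$ is an orthogonal projection in $L^2(\nu)$. For predictable $h$,
\begin{equation}\label{eq:strata}
\bbE_{t-1}\big[A_t\|h_t\|_{\bS_t}^2\big]=\sum\nolimits_\bs\nu(\bs)\|h_t\|_\bs^2=\|h_t\|_\nu^2 .
\end{equation}

Each stratum has its own clock. A \emph{treated visit} to $\bs$ is a time $t$ with $\bS_t=\bs$ and $A_t=1$. Let $\tau(\bs,j)$ be the time of the $j$th one. Let $\bar m$ be the least power of two that is at least $n$. For $m\in\{1,2,4,\dots,\bar m\}$, divide the visit numbers into \emph{$m$-blocks} $\{1,\dots,m\},\{m+1,\dots,2m\},\dots$. We now define the auditors at time $t$ on stratum $\bs$. Let $i-1$ be the number of treated visits to $\bs$ before time $t$.

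\paragraph{Lag auditors.} Let $v^m_t$ be the average of the functions $u_{\tau(\bs,j)}$ over the $m$-block that precedes the block of $i$. Put $v^m_t=0$ if $i\le m$. We use the comparison auditor $v^m-u$ for each $m$.

\paragraph{Swap auditors.} For $h=(h_1,h_2)$ and a \emph{donor} $\bz'=(\bl',\bs,\br')$, define on stratum $\bs$
\[
h^{[\bz']}(\bl,\bs,\br)=\big(h_1(\bl,\bs,\br'),\ h_2(\bl',\bs,\br)\big).
\]
Let $\wt u_t=(\wt f_t,\wt g_t)=u_\tau^{[\bZ_\tau]}$ with $\tau=\tau(\bs,i-1)$. Put $\wt u_t=0$ if $i=1$. Thus $\wt f_t$ ignores $\br$ and $\wt g_t$ ignores $\bl$. Let $e=\wt u-u$, and let $F$ be the matrix that exchanges the two coordinates. We use the three auditors $e$, $Fe$ and $-Fe$.

\paragraph{Centering auditor.} This auditor estimates $\Pi(u^*-v^1_t)$. Since $v^{\bar m}=0$, we have
\[
v^1=\sum\nolimits_{m<\bar m}\omega^m,\qquad\omega^m=v^m-v^{2m}.
\]
On stratum $\bs$, the function $\omega^m_t$ does not change while $i$ stays in one $m$-block. Let $\wh\omega^m_t(\bs)$ be the average of $\omega^m_t(\bZ_{\tau(\bs,j)})$ over the $j<i$ in the $m$-block of $i$, or $0$ if there are none. Let $\wh\ell_t(\bs)$ be
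\[
\frac1{i-1}\sum\nolimits_{t'\le\tau(\bs,i-1):\ \bS_{t'}=\bs}\ell_{t'}
\]
clipped to $[0,1]^2$, or $0$ if $i=1$. Let $\wh\psi_t(\bs)$ be $\wh\ell_t(\bs)-\sum_{m<\bar m}\wh\omega^m_t(\bs)$ clipped to $[-1,1]^2$. We use the auditor $\wh\psi$, with $M=0$.

\medskip
This makes $O(\log n)$ auditors, all computable from the past samples and forecasts.

\subsection{Bias of the averaged score}

For a predictable $[0,1]^2$-valued sequence $v$, define its excess loss along the sample path by
\[
G(v)=\sum\nolimits_tA_t\big(\|u^*-v_t\|_{\bS_t}^2-\|u^*-u_t\|_{\bS_t}^2\big).
\]

\begin{lemma}[Slow movement]\label{lem:lag}
On the good event, $\|v-u\|^2\le4G(v)+C\Lambda$ for every comparison auditor $v-u$. Moreover, $\|v^m-u\|^2\le8mK+C\Lambda$ for every $m$.
\end{lemma}
\begin{proof}
The $t$th term of $G(v)$ is bounded in absolute value by $2$ and by $\sqrt8A_t\|v_t-u_t\|_{\bS_t}$. By \eqref{eq:strata} and Lemma~\ref{lem:conc}(a) with $\theta=1/32$,
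\[
\|u^*-v\|^2-\|u^*-u\|^2\le G(v)+\tfrac14\|v-u\|^2+32\Lambda .
\]
Substituting into \eqref{eq:pyth} gives the first claim. Now fix a stratum. By convexity, the total loss of $v^m$ over any $m$-block after the first is at most the total loss of $u$ over the preceding block. Its loss over the first block is at most $2m$. So $G(v^m)\le2mK$.
\end{proof}

\begin{lemma}[Swapping changes little]\label{lem:swap}
On the good event, $\|e\|^2\le C(K+n\Delta+\Lambda)$.
\end{lemma}
\begin{proof}[Proof sketch]
A donor is drawn after the forecast that it modifies. So, up to the defect, the swapped forecast has the same expected loss as the forecast of one treated visit earlier. The sum $G(\wt u)$ then telescopes in each stratum. The remaining martingale has variance controlled by $\|e\|^2$, and can be absorbed in Lemma~\ref{lem:lag}. See Appendix~\ref{app:swap}.
\end{proof}

\begin{lemma}[The errors are centered]\label{lem:center}
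On the good event, $\|\Pi(u^*-u)\|^2\le C(K+\Lambda)\log^3n$.
\end{lemma}
\begin{proof}[Proof sketch]
At most $m$ samples are available to estimate the stratum mean of $\omega^m$. But Lemma~\ref{lem:lag} gives $\|\omega^m\|^2\le C(mK+\Lambda)$, so the two factors of $m$ cancel. Hence $\wh\psi$ is close to $\Pi(u^*-u)$, and the centering auditor would win if $\Pi(u^*-u)$ were large. See Appendix~\ref{app:center}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Expanding the product gives
\[
\ip{a-f}{b-g}=\ip{a-\wt f}{b-\wt g}+\ip{Fe}{u^*-u}-\tfrac12\ip{Fe}{e}.
\]
The last term is at most $\frac12\|e\|^2$ in absolute value. The middle term is linear in $e$, but Lemma~\ref{lem:audit} for the auditors $\pm Fe$ bounds its absolute value by $\frac14\|e\|^2+90\Lambda$.

In the first term, $\wt f_t$ ignores $\br$ and $\wt g_t$ ignores $\bl$. So the two factors are uncorrelated within strata, up to the defect. Precisely, Lemma~\ref{lem:defect}(c) in Appendix~\ref{app:swap} gives
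\[
\big|\ip{a-\wt f}{b-\wt g}\big|\le n\Delta+\big|\ip{\Pi(a-\wt f)}{\Pi(b-\wt g)}\big|\le n\Delta+\tfrac12\|\Pi(u^*-\wt u)\|^2 .
\]
The right side is at most $n\Delta+\|\Pi(u^*-u)\|^2+\|e\|^2$. Lemmas~\ref{lem:swap} and~\ref{lem:center} now give
\[
|\ip{a-f}{b-g}|\le C\big(n\Delta+(K+\Lambda)\log^3n\big).
\]
By \eqref{eq:dr}, the left side is $\alpha n|\bbP\bar\phi-T|$. Finally, \eqref{eq:scale} gives $\|f\|^2\le C(\alpha n+\Lambda)$. With \eqref{eq:dr} and Jensen's inequality, this bounds $\bbP\bar\phi^2$.
\end{proof}

\section{Adjusting without knowing the separator}\label{sec:adjust}

\subsection{Auditing all splits}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Run \textsc{Forecast} on $n$ samples with the scale auditor and the auditors of all $3^d$ splits. Then $\Lambda\le C(d+\log(n/\delta))$. Let $\wh T$ be the mean of $\bar\phi$ over the other $n$ samples. Apply Proposition~\ref{prop:core} to the split attaining the minimum, and then Lemma~\ref{lem:conc}(c), each with failure probability $\delta/2$. The second step gives $|\wh T-\bbP\bar\phi|\le C\sqrt{\log(1/\delta)/(\alpha n)}+C\Lambda/(\alpha n)$.
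\end{proof}

\subsection{A tournament among small sets}

To pay $\log d$ in place of $d$, we let each run see only a few covariates. For $\bV\subseteq\bZ$, call a run \emph{$\bV$-local} if each of its auditors is the scale auditor, an auditor of a split with middle inside $\bV$, or the comparison auditor of a sequence that depends on $\bz$ only through its $\bV$-coordinates.

\begin{lemma}[Locality]\label{lem:local}
In a $\bV$-local run, every $u_t$ depends on $\bz$ only through its $\bV$-coordinates. Let $\bS\subseteq\bV$. If the run includes the auditors of the at most $2^{|\bV|}$ splits with middle $\bS$ and $\bL\subseteq\bV$, then it includes the auditors of every split with middle $\bS$.
\end{lemma}
\begin{proof}
The first claim follows by induction on $t$, because averaging, swapping and step 1 of \textsc{Forecast} all preserve it. The lag and centering auditors of a split depend only on its middle. By the first claim, its swap auditors do not change when $\bL\setminus\bV$ is moved to $\bR$.
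\end{proof}

Call $\bS$ a \emph{candidate} if $|\Sigma_\bS|\le K$. A candidate has at most $k=\lfloor\log_2K\rfloor$ elements. A \emph{pair} is an unordered pair of candidates, possibly equal. There are at most $(d+1)^{2k}$ pairs. Given a number $\wh T_{\bS,\bS'}$ for each pair, the \emph{winner} $\wh\bS$ is a candidate minimizing $\max_{\bS'}\wh T_{\bS,\bS'}-\min_{\bS'}\wh T_{\bS,\bS'}$.

\begin{lemma}[Tournament]\label{lem:tour}
If a candidate $\bS^*$ and a number $t^*$ satisfy $|\wh T_{\bS^*,\bS'}-t^*|\le\eta$ for all $\bS'$, then $|\wh T_{\wh\bS,\wh\bS}-t^*|\le3\eta$.
\end{lemma}
\begin{proof}
The range for $\bS^*$ is at most $2\eta$, and hence so is the range for $\wh\bS$. Therefore $|\wh T_{\wh\bS,\wh\bS}-\wh T_{\wh\bS,\bS^*}|\le2\eta$, while $\wh T_{\wh\bS,\bS^*}=\wh T_{\bS^*,\wh\bS}$ is within $\eta$ of $t^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw two batches of $n$ samples. For each pair $\{\bS,\bS'\}$, run \textsc{Forecast} on the first batch. Use the scale auditor and the auditors of all splits with middle $\bS$ or $\bS'$ and with $\bL\subseteq\bS\cup\bS'$. Let $\wh T_{\bS,\bS'}$ be the mean of the resulting score over the second batch. Output the winner $\wh\bS$ and $\wh T=\wh T_{\wh\bS,\wh\bS}$.

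\smallskip\noindent\textbf{Correctness.}
Put $\lambda=k\log(d+1)+\log(1/\delta)$ and
\[
\eta=C\Big(\frac\gamma\alpha+\frac{(K+\lambda+\log n)\log^3n}{\alpha n}+\sqrt{\frac{\lambda}{\alpha n}}\Big).
\]
Let $H^*$ be a split with middle $\bS^*$ and defect at most $\gamma$. By Lemma~\ref{lem:local}, the run for each pair $\{\bS^*,\bS'\}$ includes the auditors of $H^*$. Proposition~\ref{prop:core} and Lemma~\ref{lem:conc}(c) give $|\wh T_{\bS^*,\bS'}-T|\le\eta$ for all $\bS'$. By Lemma~\ref{lem:tour}, $|\wh T-T|\le3\eta$.

The run for $\{\bS,\bS\}$ is also a run for the covariate set $\bS$ in place of $\bZ$, with the split $(\varnothing,\bS,\varnothing)$. That split has defect zero, and $\bS$ inherits the overlap bound. The same two results give $|\wh T_{\bS,\bS}-T_\bS|\le\eta$ for every candidate. Hence $|T_{\wh\bS}-T|\le4\eta$.

\smallskip\noindent\textbf{Failure rate.}
Give each of these applications failure probability $\delta/(3(d+1)^{2k})$. There are at most three per pair. Each run has $N=O(4^k\log n)$ auditors, so $\Lambda\le C(\lambda+\log n)$, as used in the definition of $\eta$.

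\smallskip\noindent\textbf{Sample and time complexity.}
We have $4\eta\le\eps+C\gamma/\alpha$ for some $n=\wt O(K/(\alpha\eps)+\lambda/(\alpha\eps^2))$, and $\wt O$ absorbs the factor $k\le\log_2K$. A run stores its functions as tables with at most $K^2$ entries, and has $O(K^2\log n)$ auditors. Maximizing a quadratic over a square takes $O(1)$ arithmetic operations. So each run takes $\mathrm{poly}(K,n)$ operations.
\end{proof}

\subsection{Confidence intervals}

\begin{proof}[Proof sketch of Theorem~\ref{thm:clt}]
The tournament above leaves a bias of order $\sqrt{k\log d/n}$, which is too large for inference. However, the winner depends only on differences between scores. We therefore first make all the scores nearly equal. Every run is compared with a common reference forecast. By \eqref{eq:pyth}, a run either stays close to the reference or improves on it, in which case it can serve as the next reference. Within $n^{1/4}$ such steps we meet a reference to which all runs stay close. The noise in the tournament is then $o(n^{-1/2})$, and we average the winning score on a third batch. See Appendix~\ref{app:clt}.
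\end{proof}

\subsection{Hardness without stability}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $x=y=1$ and $m=d-1$. Let $\bZ=\{D\}\cup\bR$, where $\bR$ is uniform on $\{0,1\}^m$.

For a permutation $\vartheta$ of $\{0,1\}^m$, define $\bbP^\vartheta$ as follows. Let $U$ be an independent latent fair bit, and let $V$ denote the first bit of $\vartheta(\bR)$. Set $Y=V$ and $D=U\wedge V$. Set $X=U$ with probability $3/4$, and $X=1-U$ otherwise. The graph is $X\leftarrow U\to D\leftarrow\bR\to Y$, together with $X\to Y$. Both $\varnothing$ and $\bZ$ are backdoor sets, only $D$ is not a cause, and $T=1/2$.

Under $\bbP^0$, the triple $(D,X,Y)$ has the same law as above, but $\bR$ is independent of it. The graph has edges $D\to X$, $D\to Y$, $X\to Y$ and $\bR\to Y$. Both $\{D\}$ and $\bZ$ are backdoor sets, and
\[
T=T_{\{D\}}=\frac14\cdot1+\frac34\cdot\frac{1/16}{5/16}=\frac25 .
\]
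All these distributions have overlap $1/4$.

Choose $\vartheta$ uniformly at random. The $n$ samples from $\bbP^\vartheta$ are a randomized function of $(\bR_t,\vartheta(\bR_t))_{t\le n}$. The samples from $\bbP^0$ are the same function of $(\bR_t,\bR'_t)_{t\le n}$, where the $\bR'_t$ are independent and uniform. Consider the event that neither coordinate repeats a value. Under both laws it has probability at least $1-n^2/2^m$, and conditionally on it both laws are uniform. So their total variation distance is at most $n^2/2^m$. An estimator as in the theorem distinguishes $1/2$ from $2/5$, which forces this distance to be at least $1/3$. Thus $n^2\ge2^m/3=|\Sigma_\bZ|/6$.

To remove the latent variable, take $m=(d-1)/2$ and add a second uniform block $\bL$. Let $U$ denote the first bit of $\vartheta'(\bL)$ for an independent random permutation $\vartheta'$, so that $\bL$ replaces $U$ in the graph. Under $\bbP^0$, treat $\bL$ like $\bR$. The distance is now at most $2n^2/2^m$, so $n^2\ge2^m/6$.
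\end{proof}

The same construction shows that $\sqrt{|\Sigma_\bZ|/6}$ samples are needed to tell whether $\{D\}$ is an exact Markov blanket or has $|T_{\{D\}}-T|\ge1/10$. So a method that certifies its adjustment set from data alone cannot match Theorem~\ref{thm:main}. Our algorithm uses the existence of a separator without verifying it.

\section{Conclusion}\label{sec:conclusion}

We have studied how much it costs not to know the causal graph in covariate adjustment.
\begin{enumerate}
\item[(1)] In Section~\ref{sec:score}, we built one score that has small bias under each of many candidate splits, although both regressions in it may be far from the truth.
\item[(2)] In Section~\ref{sec:adjust}, we used it to match, up to logarithms, the worst-case sample complexity of an analyst who is told the smallest stable backdoor set. We also obtained valid confidence intervals.
\item[(3)] We showed that competing with the smallest backdoor set, stable or not, takes exponentially many samples.
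\end{enumerate}
The following problems remain open.
\begin{enumerate}
\item[(1)] Is any logarithmic loss in the term $K/(\alpha\eps)$ necessary, compared with a known set?
\item[(2)] Our algorithms for Theorems~\ref{thm:oracle} and~\ref{thm:clt} do not run in polynomial time. Can Theorem~\ref{thm:clt} be attained in polynomial time for fixed $K$, and with $\log d$ as large as $n^{1/2-o(1)}$?
\item[(3)] What is the exact exponent of $|\Sigma_\bZ|$ in the settings of Theorem~\ref{thm:lower}?
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{bch} A.~Belloni, V.~Chernozhukov and C.~Hansen. Inference on treatment effects after selection among high-dimensional controls. \emph{Review of Economic Studies}, 81, 2014.
\bibitem{bwz} J.~Bradic, S.~Wager and Y.~Zhu. Sparsity double robust inference of average treatment effects. arXiv:1905.00744, 2019.
\bibitem{riesz} V.~Chernozhukov, W.~Newey, V.~Quintas-Mart\'inez and V.~Syrgkanis. Automatic debiased machine learning via Riesz regression. arXiv:2104.14737, 2021.
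\bibitem{choo} D.~Choo, C.~Squires, A.~Bhattacharyya and D.~Sontag. Probably approximately correct high-dimensional causal effect estimation given a valid adjustment set. arXiv:2411.08141, 2024.
\bibitem{dwr} X.~de~Luna, I.~Waernbaum and T.~Richardson. Covariate selection for the nonparametric estimation of an average treatment effect. \emph{Biometrika}, 98, 2011.
\bibitem{ehs} D.~Entner, P.~Hoyer and P.~Spirtes. Data-driven covariate selection for nonparametric estimation of causal effects. \emph{AISTATS}, 2013.
\bibitem{freedman} D.~Freedman. On tail probabilities for martingales. \emph{Annals of Probability}, 3, 1975.
\bibitem{giles} M.~Giles. Multilevel Monte Carlo path simulation. \emph{Operations Research}, 56, 2008.
\bibitem{gl} A.~Goldenshluger and O.~Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Annals of Statistics}, 39, 2011.
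\bibitem{ggm} G.~Gordon, A.~Greenwald and C.~Marks. No-regret learning in convex games. \emph{ICML}, 2008.
\bibitem{glz} F.~R.~Guo, A.~R.~Lundborg and Q.~Zhao. Confounder selection: objectives and approaches. arXiv:2208.13871, 2022.
\bibitem{hkrr} \'U.~H\'ebert-Johnson, M.~Kim, O.~Reingold and G.~Rothblum. Multicalibration: calibration for the (computationally-identifiable) masses. \emph{ICML}, 2018.
\bibitem{hp} Z.~Hu and S.~van~der~Pas. Selecting valid adjustment sets with uncertain causal graphs. arXiv:2511.01662, 2025.
\bibitem{kim} M.~Kim, C.~Kern, S.~Goldwasser, F.~Kreuter and O.~Reingold. Universal adaptability: target-independent inference that competes with propensity scoring. \emph{PNAS}, 119, 2022.
\bibitem{ldll} S.~Lauritzen, A.~P.~Dawid, B.~Larsen and H.-G.~Leimer. Independence properties of directed Markov fields. \emph{Networks}, 20, 1990.
\bibitem{liu} Z.~Liu, Z.~Li, F.~Xie, Y.~Zeng, H.~Zhang and K.~Zhang. Local covariate selection for average causal effect estimation without pretreatment and causal sufficiency assumptions. arXiv:2605.21548, 2026.
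\bibitem{lv} W.~W.~Loh and S.~Vansteelandt. Confounder selection strategies targeting stable treatment effect estimators. \emph{Statistics in Medicine}, 40, 2021.
\bibitem{pearl88} J.~Pearl. \emph{Probabilistic Reasoning in Intelligent Systems}. Morgan Kaufmann, 1988.
\bibitem{pearl95} J.~Pearl. Causal diagrams for empirical research. \emph{Biometrika}, 82, 1995.
\bibitem{pp} J.~Pearl and A.~Paz. Confounding equivalence in causal inference. \emph{Journal of Causal Inference}, 2, 2014.
\bibitem{robins} J.~Robins. Causal inference from complex longitudinal data. In \emph{Latent Variable Modeling and Applications to Causality}. Springer, 1997.
\bibitem{rrz} J.~Robins, A.~Rotnitzky and L.~P.~Zhao. Estimation of regression coefficients when some regressors are not always observed. \emph{Journal of the American Statistical Association}, 89, 1994.
\bibitem{sen} R.~Sen, A.~T.~Suresh, K.~Shanmugam, A.~Dimakis and S.~Shakkottai. Model-powered conditional independence test. \emph{NeurIPS}, 2017.
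\bibitem{ts} J.~Tan and V.~Syrgkanis. CausalSmith: a formally grounded, self-improving agentic framework for automated research in causal inference. arXiv:2607.22511, 2026.
\bibitem{tl} J.~Textor and M.~Li\'skiewicz. Adjustment criteria in causal diagrams: an algorithmic perspective. \emph{UAI}, 2011.
\bibitem{vlc} L.~van~der~Laan, A.~Luedtke and M.~Carone. Doubly robust inference via calibration. arXiv:2411.02771, 2024.
\bibitem{vg} M.~van~der~Laan and S.~Gruber. Collaborative double robust targeted maximum likelihood estimation. \emph{International Journal of Biostatistics}, 6, 2010.
\bibitem{vws} T.~VanderWeele and I.~Shpitser. A new criterion for confounder selection. \emph{Biometrics}, 67, 2011.
\bibitem{versh} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{vts} V.~Vovk, A.~Takemura and G.~Shafer. Defensive forecasting. \emph{AISTATS}, 2005.
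\bibitem{zeng} Z.~Zeng, S.~Balakrishnan, Y.~Han and E.~H.~Kennedy. Causal inference with high-dimensional discrete covariates. arXiv:2405.00118, 2024.
\end{thebibliography}

\appendix

\section{Related work}\label{app:related}

\subsection{Choosing an adjustment set}

When the graph is known, small backdoor sets can be found as vertex cuts in a moral graph \cite{tl}. The second part of Lemma~\ref{lem:graph} is a direct consequence of this known criterion. VanderWeele and Shpitser \cite{vws} proposed adjusting for all pre-treatment causes of the treatment or the outcome, and showed that this set is a backdoor set whenever any set of measured pre-treatment covariates is. Their rule needs little graphical knowledge but can select very many covariates. Corollary~\ref{cor:main} shows that, given overlap, the surplus costs only logarithmic factors in worst-case sample complexity.

Reducing a valid set by conditional independences goes back at least to Robins \cite{robins}; see also \cite{dwr,pp} and the survey \cite{glz}. Our splits are a version of the partition conditions in that literature, with the two sides also required to be independent given the middle. Other methods select a set by independence tests or by learning part of the graph \cite{ehs,hp,liu}. The closest work to ours is \cite{choo}, which gives finite-sample guarantees without faithfulness. Its screening sets need not be separators, so it covers some graphs that Theorem~\ref{thm:main} does not, at a cost exponential in $d$.

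Selecting a set by the stability of the adjusted estimate is an established practice; see Loh and Vansteelandt \cite{lv}. Our tournament makes it quantitative through pairwise comparisons in the style of Goldenshluger and Lepski \cite{gl}.

\subsection{Causal effect estimation with many covariates}

For a known discrete adjustment set, Zeng et al.\ \cite{zeng} determined the minimax rate up to logarithms. Tan and Syrgkanis \cite{ts} report an estimator that closes the gap for fixed overlap. Inference after variable selection has been based on sparsity of one or both regressions \cite{bch,bwz}. Doubly robust inference by calibration \cite{vlc} still needs one regression to be estimated well. That the doubly robust bias can vanish when both regressions are wrong is known as collaborative double robustness \cite{vg}. We are not aware of an earlier method that attains the rate of an unknown separator when neither regression is learnable.

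\subsection{Sources of the techniques}

The betting argument of Lemma~\ref{lem:audit} is defensive forecasting \cite{vts}. Competing against transformations of one's own forecasts is the idea of $\Phi$-regret \cite{ggm}. Auditing a predictor against a family of tests is the idea of multicalibration \cite{hkrr}, which \cite{kim} used to obtain unbiased estimates over a class of propensity scores. The first coordinate of our residual is the estimating equation of Riesz regression \cite{riesz}. Exchanging coordinates between samples with similar conditioning values is used in independence testing \cite{sen}. The centering auditor uses a multilevel decomposition as in \cite{giles}. What is new, to our knowledge, is the use of swapped past forecasts as auditors, and the resulting second-order bias bound under an unknown conditional independence.

\section{Additional results}\label{app:additional}

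\subsection{Stable backdoor sets are separators}

Write $\perp$ for d-separation in $\cG_{\underline X}$ among the observed variables $\mathbf O=\bZ\cup\{X,Y\}$. We use the following facts from \cite[Chapter 3]{pearl88}.
\begin{itemize}
\item The relation $\perp$ satisfies symmetry, decomposition, weak union, contraction and intersection.
\item It is \emph{weakly transitive}: if $U\perp V\mid\bW$ and $U\perp V\mid\bW,Q$ for a single variable $Q$, then $U\perp Q\mid\bW$ or $Q\perp V\mid\bW$.
\item Let $\mathcal M$ be the undirected graph on $\mathbf O$ that joins two variables unless they are d-separated by all the other observed variables. By the first fact, separation in $\mathcal M$ implies d-separation.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
\textbf{A stable set separates $X$ from $Y$ in $\mathcal M$.} Suppose that $\bS$ does not. Take a shortest path $X=V_0,V_1,\dots,V_q=Y$ in $\mathcal M$ avoiding $\bS$. It has no chords. Let $\bW_j=\mathbf O\setminus\{V_0,\dots,V_j\}$. We show by induction that $V_0\not\perp V_j\mid\bW_j$. For $j=1$ this is the definition of an edge.

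Assume the claim for some $j<q$, and note that $\bW_j=\bW_{j+1}\cup\{V_{j+1}\}$. Since the path has no chords,
\begin{equation}\label{eq:chord}
\{V_0,\dots,V_{j-1}\}\perp V_{j+1}\mid\bW_{j+1},V_j .
\end{equation}
Suppose that $V_0\perp V_{j+1}\mid\bW_{j+1}$. By \eqref{eq:chord} and weak transitivity, there are two cases.

\emph{Case 1:} $V_0\perp V_j\mid\bW_{j+1}$. Contraction with \eqref{eq:chord} gives $V_0\perp\{V_j,V_{j+1}\}\mid\bW_{j+1}$. Weak union then contradicts the induction hypothesis.

\emph{Case 2:} $V_j\perp V_{j+1}\mid\bW_{j+1}$. Contraction with \eqref{eq:chord} gives $\{V_0,\dots,V_j\}\perp V_{j+1}\mid\bW_{j+1}$. Weak union then contradicts the edge between $V_j$ and $V_{j+1}$.

This completes the induction. For $j=q$, it shows that the superset $\bW_q\subseteq\bZ$ of $\bS$ is not a backdoor set. So $\bS$ is not stable.

\smallskip\noindent\textbf{The resulting split has defect zero.} Let $\bS$ be stable. Let $\bL$ consist of the covariates connected to $X$ in $\mathcal M$ after deleting $\bS$, and let $\bR=\bZ\setminus(\bL\cup\bS)$. Then $\{X\}\cup\bL\perp\{Y\}\cup\bR\mid\bS$. Fix any treatment value $x'$. In the factorization along $\cG$, replace $X$ by the constant $x'$ in the conditional laws of its children, and call the result $\mathbb Q$. This law is Markov to $\cG_{\underline X}$, so $(X,\bL)\ind(Y,\bR)\mid\bS$ under $\mathbb Q$.

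The laws $\mathbb Q$ and $\bbP$ have the same marginal on $(X,\bZ)$, because $\bZ$ contains no descendant of $X$. Hence $X\ind\bR\mid\bL,\bS$ under $\bbP$. They also agree on the event $X=x'$. As $x'$ was arbitrary, $\bL\ind(Y,\bR)\mid X,\bS$ under $\bbP$. So all three terms of the defect vanish.

\smallskip\noindent\textbf{Causes.} A set $\bS'$ d-separates $X$ and $Y$ exactly when it separates them in the moral graph of the ancestors of $\{X,Y\}\cup\bS'$ \cite{ldll}. A cause remains an ancestor of $X$ or $Y$ in $\cG_{\underline X}$, since a directed path through $X$ can be stopped at $X$. So if all covariates are causes, this moral graph is the same for every $\bS'\subseteq\bZ$. In a fixed undirected graph, a superset of a separating set also separates.
\end{proof}

\subsection{Weaker overlap in the graphical setting}

In Corollary~\ref{cor:main}, it is enough that $\bbP(x\mid\mathbf v)\ge\alpha$ for unions $\bV$ of two candidates. Indeed, the run for $\{\bS^*,\bS'\}$ reads only the covariates in $\bV=\bS^*\cup\bS'$. The set $\bS^*$ is stable within $\bV$, and $T_\bV=\bbP_x(y)$. So in the proof of Theorem~\ref{thm:main} we may apply Lemma~\ref{lem:graph} and Proposition~\ref{prop:core} with $\bV$ in place of $\bZ$.

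\section{Deferred proof details}\label{app:deferred}

\subsection{Swapping}\label{app:swap}

The next lemma contains everything that we use about the defect. Strata of probability zero are ignored.

\begin{lemma}\label{lem:defect}
There are numbers $\Delta_\bs\ge0$ with $\sum_\bs\nu(\bs)\Delta_\bs\le\Delta(H)$ such that the following hold in each stratum, with expectations over a donor $\bZ'\sim\nu_\bs$.
\begin{enumerate}
\item[(a)] If $h$ has values in $[-1,1]^2$, then $\bbE\|h^{[\bZ']}\|_\bs^2\le\|h\|_\bs^2+\Delta_\bs$.
\item[(b)] If $u$ has values in $[0,1]^2$, then $\bbE\|u^*-u^{[\bZ']}\|_\bs^2\le\|u^*-u\|_\bs^2+4\Delta_\bs$.
\item[(c)] If $f,g$ have values in $[0,1]$, $f$ ignores $\br$, and $g$ ignores $\bl$, then
\[
\big|\bbE_\bs[(a-f)(b-g)]-\bbE_\bs[a-f]\,\bbE_\bs[b-g]\big|\le\Delta_\bs .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu_\bs^\otimes$ be the product of the $\bL$- and $\bR$-marginals of $\nu_\bs$. Define $u^\circ=(a^\circ,b^\circ)$ by
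\[
a^\circ=\bbE_\bs[a\mid\bl]=\alpha/\bbP(x\mid\bl,\bs),\qquad b^\circ=\bbE_\bs[b\mid\br]=\bbP(y\mid x,\bs,\br).
\]
Put $\Delta'_\bs=\sum_\bz|\nu_\bs(\bz)-\nu_\bs^\otimes(\bz)|$, $\Delta''_\bs=\bbE_\bs|a-a^\circ|+\bbE_\bs|b-b^\circ|$ and $\Delta_\bs=\Delta'_\bs+\Delta''_\bs$.

Keeping only the terms with $X=x$, and with $Y=y$ where relevant, we see that $\sum_\bs\nu(\bs)\Delta'_\bs\le\Delta_{\bL\ind\bR\mid X,\bS}$ and $\sum_\bz\nu(\bz)|b-b^\circ|\le\Delta_{Y\ind\bL\mid X,\bS,\bR}$. Since $\bbP(x\mid\bl,\bs)\ge\alpha$,
\[
\sum\nolimits_\bz\nu(\bz)|a-a^\circ|=\sum\nolimits_\bz\bbP(\bz)\frac{\alpha}{\bbP(x\mid\bl,\bs)}\big|\bbP(x\mid\bl,\bs)-\pi(\bz)\big|\le\Delta_{X\ind\bR\mid\bL,\bS}.
\]
Together these give $\sum_\bs\nu(\bs)\Delta_\bs\le\Delta(H)$.

(a) The left side is the mean of $|h|^2\in[0,2]$ under $\nu_\bs^\otimes$. It differs from the mean under $\nu_\bs$ by at most $\Delta'_\bs$.

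(b) Replacing $u^*$ by $u^\circ$ changes either squared norm by at most $2\Delta''_\bs$. Swapping leaves $u^\circ$ unchanged, so $u^\circ-u^{[\bZ']}=(u^\circ-u)^{[\bZ']}$. By the proof of (a), the total error is at most $4\Delta''_\bs+\Delta'_\bs$.

(c) Replacing $(a,b)$ by $(a^\circ,b^\circ)$ in the first expectation costs at most $\Delta''_\bs$. Replacing $\nu_\bs$ by $\nu_\bs^\otimes$ then costs at most $\Delta'_\bs$. The resulting expectation factorizes, and $\bbE_\bs u^\circ=\bbE_\bs u^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Define
\[
\xi_t=A_t\big(\|u^*-u_t^{[\bZ_t]}\|_{\bS_t}^2-\|u^*-u_t\|_{\bS_t}^2\big)\in[-2,2].
\]
At the first treated visit to a stratum, the loss of $\wt u$ is at most $2$. At each later one, $\wt u$ is the swapped forecast of the previous treated visit. Losses are nonnegative, so
\[
G(\wt u)\le2K+\sum\nolimits_t\xi_t .
\]
Given $\cF_{t-1}$, $\bS_t=\bs$ and $A_t=1$, the function $u_t$ is fixed and $\bZ_t\sim\nu_\bs$. Lemma~\ref{lem:defect}(b) therefore gives $\bbE_{t-1}\xi_t\le4\Delta$.

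For the variance, note that swapping leaves $\wt u_t$ unchanged. Hence $u_t^{[\bZ_t]}-u_t=e_t-e_t^{[\bZ_t]}$ on stratum $\bS_t$, and
\[
\xi_t^2\le8A_t\|u_t^{[\bZ_t]}-u_t\|_{\bS_t}^2\le16A_t\big(\|e_t\|_{\bS_t}^2+\|e_t^{[\bZ_t]}\|_{\bS_t}^2\big).
\]
By Lemma~\ref{lem:defect}(a), $\bbE_{t-1}\xi_t^2\le32\|e_t\|_\nu^2+16\Delta$. Lemma~\ref{lem:conc}(a) with $\theta=1/256$ yields
\[
G(\wt u)\le2K+5n\Delta+\tfrac18\|e\|^2+256\Lambda .
\]
By Lemma~\ref{lem:lag}, $\|e\|^2\le4G(\wt u)+C\Lambda\le\frac12\|e\|^2+C(K+n\Delta+\Lambda)$, which proves the claim.
\end{proof}

\subsection{Centering}\label{app:center}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
\textbf{1. Bounding $\|\wh\ell-\Pi u^*\|$.} Extend the samples to an infinite i.i.d.\ sequence. For a stratum $\bs$ of positive probability, let $\ell_{\bs,j}$ be the sum of the labels seen in that stratum after treated visit $j-1$, up to and including treated visit $j$. These vectors are independent over $(\bs,j)$. The first coordinate is $\alpha$ times a geometric variable with success probability $\bbP(x\mid\bs)\ge\alpha$, and the second is Bernoulli. So each coordinate exceeds $v\ge0$ with probability at most $e^{1-v}$. The mean is $(\alpha/\bbP(x\mid\bs),\,\bbP(y\mid x,\bs))=\bbE_\bs u^*$.

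By Bernstein's inequality for sub-exponential variables \cite[Theorem 2.8.1]{versh}, an average of $i$ such coordinates deviates from its mean by more than $v$ with probability at most $2\exp(-c_1i\min\{v,v^2\})$, for an absolute $c_1>0$. Let $\epsilon_{\bs,i}$ be the error of the average of $\ell_{\bs,1},\dots,\ell_{\bs,i}$ after clipping to $[0,1]^2$. Clipping cannot increase the error, and leaves each coordinate of it at most $1$ in absolute value. Hence $\bbE\exp(c_2i|\epsilon_{\bs,i}|^2)\le2$ for an absolute $c_2>0$.

By independence over $\bs$ and Markov's inequality, for each $1\le i<n$ we have $\sum_\bs|\epsilon_{\bs,i}|^2\le C(K+\Lambda)/i$ with probability at least $1-e^{-\Lambda}$. Summing over $i$, and adding $2K$ for the first visits, gives
\[
\sum\nolimits_tA_t\big|(\wh\ell_t-\Pi u^*)(\bS_t)\big|^2\le C(K+\Lambda)\log n .
\]
By \eqref{eq:strata} and Lemma~\ref{lem:conc}(b),
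\begin{equation}\label{eq:ell}
\|\wh\ell-\Pi u^*\|^2\le C(K+\Lambda)\log n .
\end{equation}

\smallskip\noindent\textbf{2. An inequality for running means.} Let $\zeta_1,\dots,\zeta_q\in\mathbb R^2$ have running means $\bar\zeta_j$, with $\bar\zeta_0=0$. The usual recursion for a sample variance gives $\min_w\sum_j|\zeta_j-w|^2=\sum_j(1-1/j)|\zeta_j-\bar\zeta_{j-1}|^2$. By Jensen's inequality,
\[
\sum_j\frac{|\bar\zeta_{j-1}|^2}{j}\le\sum_{j\ge2}\frac1{j(j-1)}\sum_{i<j}|\zeta_i|^2\le\sum_i\frac{|\zeta_i|^2}{i}.
\]
So for every $w\in\mathbb R^2$,
\begin{equation}\label{eq:running}
\sum_j\big(|\zeta_j-\bar\zeta_{j-1}|^2-|\zeta_j-w|^2\big)\le\sum_j\frac{|\zeta_j-\bar\zeta_{j-1}|^2}{j}\le4\sum_j\frac{|\zeta_j|^2}{j}.
\end{equation}

\smallskip\noindent\textbf{3. Bounding $\|\wh\omega^m-\Pi\omega^m\|$.} Fix $m<\bar m$ and drop the superscript. For a treated visit $t$, let $j_t\in\{1,\dots,m\}$ be its position in its $m$-block, and put $\zeta_t=\omega_t(\bZ_t)$. Define
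\begin{gather*}
\xi_t=|\zeta_t-\wh\omega_t(\bS_t)|^2-|\zeta_t-\Pi\omega_t(\bS_t)|^2-4|\zeta_t|^2/j_t,\\
p_t=|(\wh\omega_t-\Pi\omega_t)(\bS_t)|^2,\qquad q_t=\|\omega_t\|_{\bS_t}^2/j_t,
\end{gather*}
and set all three to zero when $A_t=0$. Within one block of one stratum, $\Pi\omega_t$ is constant and $\wh\omega_t$ is the running mean of the earlier $\zeta$'s. So \eqref{eq:running} gives $\sum_t\xi_t\le0$.

Enlarge $\cF_{t-1}$ by revealing $(\bS_t,A_t)$. In this filtration, $\xi_t$ has conditional mean $p_t-4q_t$. Also $|\xi_t|\le C\sqrt{p_t}+4|\zeta_t|^2/j_t\le C$ at treated visits, so its conditional second moment is at most $C(p_t+q_t)$. Lemma~\ref{lem:conc}(a) with a small absolute $\theta$ gives $\sum_t(p_t-4q_t)\le\frac12\sum_t(p_t+q_t)+C\Lambda$. That is,
\[
\sum\nolimits_tp_t\le9\sum\nolimits_tq_t+C\Lambda .
\]
The number $\|\omega_t\|_{\bS_t}^2\le2$ is constant within a block, and each stratum has at most one incomplete block. Therefore
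\[
\sum\nolimits_tq_t\le(1+\log m)\Big(\frac1m\sum\nolimits_tA_t\|\omega_t\|_{\bS_t}^2+2K\Big).
\]
By Lemma~\ref{lem:conc}(b), the sum on the right is at most $2\|\omega\|^2+C\Lambda$. By Lemma~\ref{lem:lag},
\[
\|\omega\|^2\le2\|v^m-u\|^2+2\|v^{2m}-u\|^2\le C(mK+\Lambda).
\]
Thus $\sum_tp_t\le C(K+\Lambda)\log n$. One more application of Lemma~\ref{lem:conc}(b) gives
\begin{equation}\label{eq:level}
\|\wh\omega^m-\Pi\omega^m\|^2\le C(K+\Lambda)\log n .
\end{equation}

\smallskip\noindent\textbf{4. Putting the bounds together.} Let $\psi=\Pi(u^*-u)$. The function $\Pi(u^*-v^1_t)$ has values in $[-1,1]^2$, so the clipping in the definition of $\wh\psi_t$ cannot increase the distance to it. Hence
\[
\|\wh\psi-\psi\|\le\|\wh\ell-\Pi u^*\|+\sum\nolimits_{m<\bar m}\|\wh\omega^m-\Pi\omega^m\|+\|v^1-u\|.
\]
There are $O(\log n)$ terms. By \eqref{eq:ell}, \eqref{eq:level} and Lemma~\ref{lem:lag}, $\|\wh\psi-\psi\|^2\le C(K+\Lambda)\log^3n$. Since $\wh\psi_t$ is constant on strata, Lemma~\ref{lem:audit} gives $\ip{\wh\psi}{\psi}=\ip{\wh\psi}{u^*-u}\le\frac14\|\wh\psi\|^2+90\Lambda$. We conclude that
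\[
\|\psi\|^2=\|\wh\psi-\psi\|^2+2\ip{\wh\psi}{\psi}-\|\wh\psi\|^2\le\|\wh\psi-\psi\|^2+180\Lambda\le C(K+\Lambda)\log^3n.\qedhere
\]
\end{proof}

\subsection{Confidence intervals}\label{app:clt}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Drop the subscript $n$, assume without loss of generality that $K\ge2$, and let $\bS^*$ be the promised separator. Put $J=\lceil n^{1/4}\rceil$ and $\lambda=k\log(d+1)+\log n$. Since $k\le\log_2n$ for large $n$, we have $\lambda\log^3n=o(n^{1/4})$. All $o(\cdot)$ terms below are uniform over $\mathcal P_n$. Divide the data into three batches of size $n$.

\smallskip\noindent\textbf{1. A tree of runs.} For each sequence $\kappa$ of at most $J$ pairs, we define forecasts $u^\kappa$ on the first batch, with averaged score $\bar\phi^\kappa$. The empty sequence has $u^\varnothing=0$. Let $\kappa p$ be $\kappa$ extended by the pair $p$, and let $\bV$ be the union of all the sets occurring in $\kappa p$. We obtain $u^{\kappa p}$ by running \textsc{Forecast} with the following auditors:
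\begin{itemize}
\item the scale auditor;
\item the comparison auditor of $u^\kappa$, which is a predictable sequence;
\item the auditors of all splits whose middle is a member of $p$ and that have $\bL\subseteq\bV$.
\end{itemize}
By induction and Lemma~\ref{lem:local}, this run is $\bV$-local. As $|\bV|\le2kJ$, it has $O(4^{kJ}\log n)$ auditors. Define the observable distance
\[
D(\kappa,p)=\sum\nolimits_tA_t\big|(u_t^{\kappa p}-u_t^\kappa)(\bZ_t)\big|^2 .
\]
There are at most $(J+1)(d+1)^{2kJ}$ sequences. A union bound with $\Lambda\le CJ\lambda$ shows that, with probability at least $1-1/n$, all runs satisfy \eqref{eq:scale} and the following statements.
\begin{enumerate}
\item[(i)] If $\bS^*\in p$, then $|\bbP\bar\phi^{\kappa p}-T|\le C\alpha^{-1}\big(\gamma+(K+J\lambda)\log^3n/n\big)=o(n^{-1/2})$. This follows from Lemma~\ref{lem:local} and Proposition~\ref{prop:core}.
\item[(ii)] $\|u^{\kappa p}-u^\kappa\|^2\le2\big(\|u^*-u^\kappa\|^2-\|u^*-u^{\kappa p}\|^2\big)+CJ\lambda$. This is \eqref{eq:pyth}.
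\item[(iii)] Each of $D(\kappa,p)$ and $\|u^{\kappa p}-u^\kappa\|^2$ is at most twice the other plus $CJ\lambda$. This is Lemma~\ref{lem:conc}(b).
\end{enumerate}

\smallskip\noindent\textbf{2. Choosing a reference.} Start from $\kappa_0=\varnothing$. For $j<J$, let $D_j=\max_pD(\kappa_j,p)$, and obtain $\kappa_{j+1}$ by appending a maximizing pair. By (ii) and (iii), the sum of the $D_j$ is bounded by a telescoping sum. Since $\|u^*\|^2\le2n$, this gives $\sum_{j<J}D_j\le8n+CJ^2\lambda$. Let $\kappa$ be the $\kappa_j$ with the smallest $D_j$. By (iii), for every pair $p$,
\[
\|u^{\kappa p}-u^\kappa\|^2\le C(n/J+J\lambda)\le Cn^{3/4}.
\]
By \eqref{eq:dr} and Jensen's inequality, $\bbP(\bar\phi^{\kappa p}-\bar\phi^\kappa)^2\le C\alpha^{-2}n^{-1/4}$.

\smallskip\noindent\textbf{3. The tournament.} Let $\bbP_n$ denote the mean over the second batch, and put $\wh T_p=\bbP_n\bar\phi^{\kappa p}$. Condition on the first batch. By Lemma~\ref{lem:conc}(c) and a union bound over pairs, with probability at least $1-1/n$,
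\begin{equation}\label{eq:common}
\max_p\big|(\bbP_n-\bbP)(\bar\phi^{\kappa p}-\bar\phi^\kappa)\big|\le\frac C\alpha\Big(\frac{\sqrt\lambda}{n^{5/8}}+\frac\lambda n\Big)=o(n^{-1/2}).
\end{equation}
Let $t^*=T+(\bbP_n-\bbP)\bar\phi^\kappa$. By (i) and \eqref{eq:common}, $|\wh T_p-t^*|=o(n^{-1/2})$ whenever $\bS^*\in p$. Let $\wh\bS$ be the winner, let $\wh p=\{\wh\bS,\wh\bS\}$, and let $\phi=\bar\phi^{\kappa\wh p}$. Lemma~\ref{lem:tour} gives $|\wh T_{\wh p}-t^*|=o(n^{-1/2})$. Applying \eqref{eq:common} again, the common term $(\bbP_n-\bbP)\bar\phi^\kappa$ cancels, and
\[
|\bbP\phi-T|=o(n^{-1/2}).
\]

\smallskip\noindent\textbf{4. The limit law.} Let $\bar f$ be the averaged first coordinate of $u^{\kappa\wh p}$. By \eqref{eq:scale}, $\bbP\bar f\ge\frac38\alpha-CJ\lambda/(\alpha n)\ge\alpha/4$ for large $n$. The score $\phi$ equals $\alpha^{-1}\bar f(\bZ)B$ plus a function of $(\bZ,A)$. Conditioning on $(\bZ,A)$ therefore gives
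\[
\mathrm{Var}(\phi)\ge\alpha^{-2}\,\bbP\big[\pi\bar f^2b(1-b)\big]\ge c\alpha^{-1}(\bbP\bar f)^2\ge c\alpha/16 .
\]
Let $\wh T$ and $\wh\sigma^2$ be the empirical mean and variance of $\phi$ over the third batch. Given the first two batches, the summands are i.i.d.\ and bounded by $1/\alpha$, so $\wh\sigma\le1/\alpha$. Outside an event of probability $2/n$, their mean is $T+o(n^{-1/2})$ and their variance is at least $c\alpha/16$. Chebyshev's inequality gives $\wh\sigma^2/\mathrm{Var}(\phi)\to1$ in probability, and the Berry--Esseen theorem gives the normal limit. Both hold uniformly over $\mathcal P_n$.
\end{proof}

\end{document}
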